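\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{\bf The $(V,D,r)$ diagram in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest volume of a convex body of $\R^n$ with given diameter $D$ and inradius $r$. Delyon, Henrot and Privat found it for $n=2$, and we treat all dimensions $n\ge3$. The symmetric spherical slice is the unique maximizer as soon as $D\ge4\sqrt n\,r$ ($D\ge5.79\,r$ if $n=3$). On the other hand, in no dimension is it a maximizer when $D/r$ is close to $2$. In that regime we obtain the asymptotics of the maximal volume with the sharp constant, and we show that, unlike in the plane, the maximizers are not governed by the regular simplex. Finally, when the circumradius is prescribed instead of the diameter, the slice is optimal for all values of the parameters.
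\end{abstract}

\section{Introduction}

A Blaschke--Santal\'o diagram describes the values that three geometric quantities can take simultaneously on convex bodies. Santal\'o \cite{Sa} began their systematic study in the plane. For the area, the diameter and the inradius, the inequality $A\le2rD$ of Henk and Tsintsifas \cite{HT} was a first step, and the diagram was completed by Delyon, Henrot and Privat \cite{DHP}. They found a threshold $D^\star\simeq2.3888$. If $D>D^\star r$, the area is maximized by the intersection of a disk with a symmetric strip. If $D<D^\star r$, it is maximized by a smoothed nonagon inscribed in an equilateral triangle.

Less is known in $\R^n$. The minimal volume is attained by the two-cap body, that is, the convex hull of a ball and two points symmetric about its center \cite[Theorem 1]{DHP}. The maximization problem is left open in \cite{DHP} for $n\ge3$, and we know of no later solution in any range of $D/r$. When the minimal width replaces the inradius, slices are maximizers, as shown by Hern\'andez Cifre, Salinas and Segura Gomis \cite{HSS}. This does not settle our problem, because a body of inradius $r$ need not fit in a slab of width $2r$.

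In this paper we solve the maximization problem exactly for large $D/r$, and asymptotically as $D/r\to2$, in every dimension. We do not solve it in between. There we prove only that the slice is optimal up to a factor $4/3$, and we do not know whether there is a single threshold, as there is in the plane.

Section \ref{sec:res} contains the statements and Section \ref{sec:BS} their consequences for the diagram. Sections \ref{sec:1}, \ref{sec:2} and \ref{sec:3} contain the proofs of the three theorems. We refer to \cite{Sch} for the classical facts on convex bodies that we use, and adopt the following notation.
\begin{itemize}
\item $|K|$, $D(K)$, $r(K)$, $h_K$ and $S_K$ are the volume, diameter, inradius, support function and surface area measure of $K$.
\item $B$ is the unit ball of $\R^n$, $\sigma$ is the surface measure on the unit sphere, and $\omega_m$ is the volume of the unit ball of $\R^m$.
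\item $|u\wedge v|=\sqrt{1-(u\cdot v)^2}$ for unit vectors $u,v$.
\item $b(s)=\omega_{n-1}(1-s^2)_+^{(n-1)/2}$ is the volume of the section of $B$ at height $s$.
\end{itemize}

\subsection{Optimization problem and main results}\label{sec:res}

By homogeneity we may take $D=2$. For $0<r<1$ we consider
\begin{equation}\label{P}\tag{$\mathcal P_{\max}$}
V_n(r)=\max\{|K| : K\subset\R^n\text{ convex body},\ D(K)=2,\ r(K)=r\}.
\end{equation}
The maximum is attained by the Blaschke selection theorem, as in \cite[Proposition 1]{DHP}.

\begin{definition}
The \emph{symmetric spherical slice} is $K_S(r)=\{x\in B:|x_n|\le r\}$. Its volume is $2\int_0^rb(s)\,ds$.
\end{definition}

\begin{definition}
A \emph{contact system} of $K$ consists of at most $n+1$ unit vectors $u_i$ and weights $\lambda_i>0$ such that
\begin{equation}\label{contact}
\sum\lambda_i=1,\qquad\sum\lambda_iu_i=0,\qquad\sum\lambda_ih_K(u_i)=r(K).
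\end{equation}
\end{definition}

Contact systems exist, because the center of an inscribed ball of maximal radius lies in the convex hull of its contact points. They are unaffected by translations of $K$. Moreover, the first two conditions in \eqref{contact} alone imply $r(K)\le\sum\lambda_ih_K(u_i)$.

\begin{theorem}\label{th1}
Let $n\ge3$ and assume that
\begin{equation}\label{H}
4\,\omega_{n-2}\,r\le\omega_{n-1}(1-r^2)^{(n-1)/2}.
\end{equation}
Then $K_S(r)$ is the unique solution of \eqref{P}, up to isometries. In particular, every convex body of $\R^n$ with volume $V$, diameter $D$ and inradius $r$ such that $D\ge4\sqrt n\,r$ satisfies
\[
V\le2\omega_{n-1}\int_0^r\Big(\frac{D^2}4-s^2\Big)^{(n-1)/2}ds,
\]
with equality only for slices. In $\R^3$, one has $V\le\frac\pi2D^2r-\frac{2\pi}3r^3$ whenever $D\ge5.79\,r$.
\end{theorem}

Some restriction on $r$ is necessary. For the slice one has
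\[
\omega_n-|K_S(1-\eps)|\sim\frac{2\omega_{n-1}}{n+1}(2\eps)^{(n+1)/2}\qquad(\eps\to0),
\]
and the next result shows that one can do better. For $n\ge4$, set
\[
\beta_n=\frac12\left(1+\frac{\Gamma\big(\frac{n-3}{n-1}\big)\,\Gamma\big(\frac n{n-1}\big)}{\Gamma\big(\frac{n-2}{n-1}\big)}\right).
\]
We shall see in \eqref{beta} that $\beta_n>1$.

\begin{theorem}\label{th2}
As $\eps\to0$,
\[
\omega_n-V_n(1-\eps)\sim
\begin{cases}
\dfrac{8\pi\eps^2}{\log(1/\eps)}&\text{if }n=3,\\[10pt]
\beta_n^{-(n-1)/2}\,\dfrac{2\omega_{n-1}}{n+1}(2\eps)^{(n+1)/2}&\text{if }n\ge4.
\end{cases}
\]
Hence, for every $n\ge3$, the slice does not solve \eqref{P} when $r$ is close to $1$. Moreover, for any contact systems of solutions of \eqref{P}, every weak limit point of the measures $\sum\lambda_i\delta_{u_i}$ as $r\to1$ has the form $\frac12(\delta_e+\delta_{-e})$.
\end{theorem}

The factor $\beta_n^{-(n-1)/2}$ is about $0.615$ for $n=4$ and $0.749$ for $n=5$. The last assertion means that, near the ball, the vectors $u_i$ of a maximizer cannot be the vertices of an equilateral triangle or of a higher-dimensional regular simplex. The bodies we construct to reach the asymptotics lie in a wedge of small angle.

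Theorem \ref{th2} is also a stability result for the isodiametric inequality. Its orders of magnitude, including the logarithm, are those found by Fuglede \cite{Fu} for the isoperimetric inequality and by Maggi, Ponsiglione and Pratelli \cite{MPP} for the isodiametric one. These works measure the Hausdorff distance or the outer radius, and do not give optimal constants.

The bodies that beat the slice all have circumradius larger than $D/2$, by our third result.

\begin{theorem}\label{th3}
Let $n\ge2$ and $0<r<1$. Every convex body $K\subset B$ with inradius $r$ satisfies $|K|\le|K_S(r)|$, with equality only for slices.
\end{theorem}

The planar problem with prescribed circumradius and inradius is treated in \cite{BHS}, and a spherical counterpart is due to Bezdek and Schneider \cite{BS}. For \eqref{P} itself, the following bound holds on the whole range.

\begin{proposition}\label{prop:43}
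For all $n\ge3$ and $0<r<1$, one has $|K_S(r)|\le V_n(r)\le\frac43|K_S(r)|$.
\end{proposition}

\subsection{The Blaschke--Santal\'o diagram for $(V,D,r)$}\label{sec:BS}

Following \cite{DHP}, we use the coordinates $x=2r/D$ and $y=\omega_nr^n/V$. For $n\ge3$, the diagram is exactly the region between the curve of the two-cap bodies and the curve $y^-(x)=\omega_nx^n/V_n(x)$.

To see this, it suffices to join any body $K$ to a two-cap body while keeping $D$ and $r$ fixed. Let $B(O,r)\subset K$, let $[A,A']$ be a diameter of $K$, and set $K_O=\conv(B(O,r),A,A')$. The Minkowski combinations of $K$ and $K_O$ lie between these two sets, so they have the same $D$ and $r$. Next, move $O$ along a segment to the midpoint of $[A,A']$. The inequalities $|OA|+r\le D$ and $|OA'|+r\le D$ hold at both ends, hence throughout, so the diameter of $K_O$ stays equal to $D$. Its inradius stays equal to $r$, because $K_O$ lies within distance $r$ of a hyperplane through $O,A,A'$.

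Theorem \ref{th1} gives $y^-$ explicitly for $x\le1/(2\sqrt n)$. In $\R^3$, for instance,
\[
y^-(x)=\frac{2x^2}{3-x^2}\qquad\text{for }0<x\le\frac{\sqrt{16+\pi^2}-4}{\pi}\simeq0.3457.
\]
Theorem \ref{th2} describes $y^-$ near the point $(1,1)$.

\section{Proof of Theorem \ref{th1}}\label{sec:1}

Let $D(K)=2$ and $r(K)=r$. Fix a contact system of $K$ and write $h_i=h_K(u_i)$. The proof is organized around the number
\[
P=\max_{|e|=1}\sum\lambda_i|u_i\cdot e|=\max_{s_i=\pm1}\Big|\sum\lambda_is_iu_i\Big|\in(0,1].
\]
If $P=1$, all the $u_i$ are equal to $\pm e$, and $K$ lies in a slab of width $2r$. This case is known \cite{HSS}, and we recall the argument.

\begin{lemma}\label{slab}
If $D(K)\le2$ and $K$ lies in a slab of width $2r$, then $|K|\le|K_S(r)|$, with equality only if $K$ is congruent to $K_S(r)$.
\end{lemma}

\begin{proof}
After a rotation, $\frac12(K-K)\subset K_S(r)$. By the Brunn--Minkowski inequality, $|K|\le|\frac12(K-K)|$, with equality only if $K$ is centrally symmetric.
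\end{proof}

It remains to show that $|K|<|K_S(r)|$ when $P<1$ and \eqref{H} holds.

\subsection{Estimates involving the centroid}

\begin{lemma}\label{centroid}
Let $A\subset\R^m$ be a convex body with $D(A)\le2$ and centroid at the origin.
\begin{enumerate}
\item[(i)] If $m\ge2$, then $|w|\,|A|\le2\omega_{m-1}h_A(w)$ for every $w\in\R^m$.
\item[(ii)] If $m\ge3$, then $|u\wedge v|\,|A|\le\frac92\omega_{m-2}h_A(u)h_A(v)$ for all unit vectors $u,v$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the isodiametric inequality, the $k$-dimensional sections of $A$ have volume at most $\omega_k$.

(i) Take $|w|=1$. The function $h_A(w)-x\cdot w$ is nonnegative on $A$ with mean $h_A(w)$, and it is at most $t$ on a set of volume at most $\omega_{m-1}t$. Thus
\[
h_A(w)|A|\ge\int_0^\infty(|A|-\omega_{m-1}t)_+\,dt=\frac{|A|^2}{2\omega_{m-1}}.
\]

(ii) Assume $u\ne\pm v$. The functions $\xi=1-x\cdot u/h_A(u)$ and $\zeta=1-x\cdot v/h_A(v)$ are nonnegative on $A$ with mean $1$. The image under $(\xi,\zeta)$ of Lebesgue measure on $A$ has density at most $M=\omega_{m-2}h_A(u)h_A(v)/|u\wedge v|$. Hence $|A\cap\{\xi+\zeta\le t\}|\le Mt^2/2$, and
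\[
2|A|\ge\int_0^\infty(|A|-Mt^2/2)_+\,dt=\tfrac23|A|\sqrt{2|A|/M}.
\]
This gives $|A|\le9M/2$.
\end{proof}

A refinement of (i) gives the bound on the whole range.

\begin{proof}[Proof of Proposition \ref{prop:43}]
The slice is admissible, which gives the first inequality. For the second, put the centroid of $K$ at the origin and choose $i$ with $h_i\le r$.

Suppose that the sections of $K$ orthogonal to $u_i$ at heights $t,t'$ both have volume at least $b(s)$, where $0\le s<1$. Their difference set has volume at least $2^{n-1}b(s)$, by the Brunn--Minkowski inequality, and its projection on $u_i^\perp$ lies in a ball of radius $\sqrt{4-(t-t')^2}$. Hence $|t-t'|\le2s$. The decreasing rearrangement of the section function is therefore at most $t\mapsto b(t/2)$. It follows that the part of $K$ within distance $t$ of $\{x\cdot u_i=h_i\}$ has volume at most $|K_S(t/2)|$.

Choose $s$ with $|K_S(s)|=|K|$, and let $Z$ be a random variable with density proportional to $b$ on $[0,s]$. We have shown that $2\,\mathbb EZ\le h_i\le r$. The law of $Z$ has a decreasing density, so it is a mixture of uniform laws on intervals $[0,L]$. Since $(L-r)_+/L\le L/(4r)$, we get
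\[
1-\frac{|K_S(r)|}{|K|}\le\mathbb P(Z>r)\le\frac{\mathbb EZ}{2r}\le\frac14.\qedhere
\]
\end{proof}

\subsection{First case: $P\le1/2$}

Let $g$ be a standard Gaussian vector. We use the classical identity
\[
\mathbb E[\operatorname{sign}(g\cdot u)\operatorname{sign}(g\cdot v)]=\tfrac2\pi\arcsin(u\cdot v),
\]
as in the proof of Grothendieck's inequality. For $\alpha\in[0,\pi/2]$ one has $\tan(\alpha/2)\le2\alpha/\pi$, that is, $\frac2\pi\alpha\sin\alpha\ge1-\cos\alpha$. Therefore
\[
P^2\ge\mathbb E\Big|\sum_i\lambda_i\operatorname{sign}(g\cdot u_i)u_i\Big|^2
=\frac2\pi\sum_{i,j}\lambda_i\lambda_j(u_i\cdot u_j)\arcsin(u_i\cdot u_j)
\ge1-\sum_{i,j}\lambda_i\lambda_j|u_i\wedge u_j|.
\]
Put the centroid of $K$ at the origin. Apply Lemma \ref{centroid}(ii) to $u_i,u_j$ and sum with the weights $\lambda_i\lambda_j$. This yields $(1-P^2)|K|\le\frac92\omega_{n-2}r^2$. By \eqref{H},
\[
|K|\le6\,\omega_{n-2}r^2\le\tfrac32\,r\,b(r)<|K_S(r)|.
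\]

\subsection{Second case: $1/2<P<1$}

Let $e$ realize the maximum defining $P$, and write $u_i=p_ie+w_i$ with $w_i\perp e$. Choose signs $s_i$ with $s_ip_i=|p_i|$. The vector $\sum\lambda_is_iu_i$ has norm at most $P$, and its component along $e$ is $P$, so it equals $Pe$. No $p_i$ vanishes, since otherwise we could change this vector by flipping $s_i$. Let $I_\pm=\{i:\pm p_i>0\}$. Using $\sum\lambda_iu_i=0$, we obtain
\begin{equation}\label{sides}
\sum_{I_\pm}\lambda_ip_i=\pm\frac P2,\qquad\sum_{I_\pm}\lambda_iw_i=0.
\end{equation}
Set $Q_\pm=\sum_{I_\pm}\lambda_i|w_i|$ and $Q=Q_++Q_-$. Since $|w_i|\ge1-|p_i|$, we have $Q\ge1-P$.

For $y$ in the projection of $K$ on $e^\perp$, write $[f_-(y),f_+(y)]=\{t:y+te\in K\}$ and $\ell=(f_+-f_-)/2$. As in Steiner symmetrization, consider the convex sets $A_s=\{\ell\ge s\}$. If $y,y'\in A_s$, the two chords contain points whose heights differ by at least $2s$, so $|y-y'|^2+4s^2\le4$. By the isodiametric inequality, $|A_s|\le b(s)$. Thus, for every $s_0\ge0$,
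\begin{equation}\label{vol}
\frac{|K|}2=\int_0^\infty|A_s|\,ds\le\int_0^{s_0}b(s)\,ds+\int_{A_{s_0}}(\ell-s_0).
\end{equation}
We measure how far the ends of the chords are from the supporting hyperplanes by
\[
G_\pm(y)=\sum_{I_\pm}\lambda_i\big(h_i-w_i\cdot y-p_if_\pm(y)\big)\ge0.
\]
By \eqref{sides}, $G_\pm=\sum_{I_\pm}\lambda_ih_i\mp\frac P2f_\pm$. Together with \eqref{contact}, this gives
\begin{equation}\label{chord}
P\ell+G_++G_-=r.
\end{equation}

\begin{lemma}\label{slack}
With $A=A_{s_0}$, one has $\displaystyle\int_AG_\pm\ge\frac{Q_\pm|A|^2}{4\omega_{n-2}}$.
\end{lemma}

\begin{proof}
We treat $G_+$ and may assume $Q_+>0$. For $\theta\ge0$, the set $E=A\cap\{G_+\le\theta\}$ equals $A\cap\{f_+\ge c\}$, where $c$ is defined by $\sum_{I_+}\lambda_i(h_i-p_ic)=\theta$. It is convex, and $w_i\cdot y\le h_i-p_ic$ on $E$ for every $i\in I_+$. If $|E|>0$, let $\bar y$ be its centroid. Lemma \ref{centroid}(i) in $e^\perp$ and \eqref{sides} give
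\[
\frac{Q_+|E|}{2\omega_{n-2}}\le\sum_{I_+}\lambda_i(h_i-p_ic-w_i\cdot\bar y)=\theta.
\]
Hence $\int_AG_+\ge\int_0^\infty(|A|-2\omega_{n-2}\theta/Q_+)_+\,d\theta$, which is the claim.
\end{proof}

Integrating \eqref{chord} over $A$ and maximizing the resulting quadratic in $|A|$, we find
\[
P\int_A(\ell-s_0)\le(r-Ps_0)|A|-\frac{Q|A|^2}{4\omega_{n-2}}\le\frac{\omega_{n-2}(r-Ps_0)^2}{1-P}.
\]
Choose $s_0=r(2P-1)/P\in(0,r)$, so that $r-Ps_0=2r(1-P)$ and $r-s_0=r(1-P)/P$. By \eqref{H},
\[
\int_A(\ell-s_0)\le4\omega_{n-2}\,r\,(r-s_0)\le b(r)(r-s_0)<\int_{s_0}^rb(s)\,ds.
\]
Then \eqref{vol} gives $|K|<|K_S(r)|$.

It remains to check the numerical conditions. The log-convexity of $\Gamma$ gives $\omega_{n-2}/\omega_{n-1}\le\sqrt{n/(2\pi)}$. If $r\le1/(2\sqrt n)$, then
\[
\frac{4r\,\omega_{n-2}}{\omega_{n-1}}\le\sqrt{\frac2\pi}<\frac78\le1-\frac{n-1}2r^2\le(1-r^2)^{(n-1)/2},
\]
so \eqref{H} holds. For $n=3$, \eqref{H} reads $8r\le\pi(1-r^2)$, which holds when $2/r\ge5.79$. Theorem \ref{th1} is proved.

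\section{Proof of Theorem \ref{th2}}\label{sec:2}

We write $d=n-1$, $p=(n+1)/2$ and $\Delta(K)=\omega_n-|K|$. We also set
\[
\rho_\eps^2=\begin{cases}8\eps/\log(1/\eps)&\text{if }n=3,\\2\eps/\beta_n&\text{if }n\ge4,\end{cases}
\qquad a_\eps=\omega_d\,\rho_\eps^d.
\]
In both cases $a_\eps=o(\eps)$, and the asymptotic formula to be proved reads
\begin{equation}\label{goal}
\omega_n-V_n(1-\eps)\sim\frac2p\,a_\eps\eps.
\end{equation}
One family of bodies gives both inequalities. We use it first as a source of competitors, and then as a source of test bodies in Minkowski's inequality.

\subsection{Flattened balls}

We flatten the ball at one pole and let it grow at the opposite pole. The nearly optimal sets of \cite{MPP} rely on a similar compensation. Here the profile is chosen so that the surface area measure is even near the poles, apart from one atom.

\begin{lemma}\label{flat}
Fix $\tau\in(0,\pi/8)$ and $t>0$. For every unit vector $u$ and small $\eps$, there is a convex body $L$ with the following properties, uniformly in $u$.
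\begin{enumerate}
\item[(a)] $D(L)=2$, and $h_L=1$ outside the double cap $\{v:|v\cdot u|>\cos2\tau\}$.
\item[(b)] $S_L=\mu+t^{d/2}a_\eps\delta_u+\nu$. Here $\mu$ is a nonnegative even measure carried by the directions in which $L$ has width $2$. The signed measure $\nu$ has density $O(a_\eps)$ and is carried by a band on which $h_L=1+O(a_\eps)$.
\item[(c)] $1-h_L(u)\sim t\eps$ and $\Delta(L)\sim t^pa_\eps\eps/p$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Construction.} Let $\rho=\sqrt t\,\rho_\eps$ and $\theta_*=\arcsin(\rho/2)$, which is less than $\tau$ for small $\eps$. Fix a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $[0,\tau]$ and to $0$ on $[2\tau,\pi/2]$. Define $x(\theta)=\rho$ and $y(\theta)=0$ on $[0,\theta_*]$. On $[\theta_*,\pi/2]$, define $x\ge y\ge0$ by
\begin{equation}\label{xy}
x+y=2\sin\theta,\qquad x^d-y^d=\rho^d\chi(\theta).
\end{equation}
Differentiating, we get
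\[
x'=\frac{2y^{d-1}\cos\theta+\rho^d\chi'/d}{x^{d-1}+y^{d-1}},\qquad
y'=\frac{2x^{d-1}\cos\theta-\rho^d\chi'/d}{x^{d-1}+y^{d-1}}.
\]
On $[\tau,2\tau]$ one has $x,y=\sin\theta+O(\rho^d)$. Hence $x$ and $y$ are Lipschitz and nondecreasing on $[0,\pi/2]$ for small $\eps$. Set
\[
z_+(\theta)=\int_\theta^{\pi/2}x'(\phi)\tan\phi\,d\phi,\qquad z_-(\theta)=\int_\theta^{\pi/2}y'(\phi)\tan\phi\,d\phi.
\]
The curves $(x,z_+)$ and $(y,-z_-)$ meet at $(1,0)$ and have normals $(\sin\theta,\pm\cos\theta)$. Rotate them about the axis $u$, and close the surface with a disk of radius $\rho$ at height $z_+(0)$. This gives the boundary of a convex body $L$, which agrees with the unit sphere for $\theta\ge2\tau$.

\emph{Proof of (a).} The width of $L$ in a direction making an angle $\theta$ with $u$ is $(x+y)\sin\theta+(z_++z_-)\cos\theta$. For $\theta\ge\theta_*$ we have $z_++z_-=2\cos\theta$, so this width is $2$. For $\theta<\theta_*$ it is $2\cos(\theta_*-\theta)<2$.

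\emph{Proof of (b).} The disk gives the atom $\omega_d\rho^d\delta_u$. The rest of $S_L$ has densities
\[
\frac{x^{d-1}x'}{\sin^{d-1}\theta\cos\theta}\qquad\text{and}\qquad\frac{y^{d-1}y'}{\sin^{d-1}\theta\cos\theta}
\]
on the upper and lower hemispheres respectively. Both vanish for $\theta<\theta_*$. Let $\mu$ have the second density on both hemispheres. By \eqref{xy}, the remainder $\nu$ has density $\rho^d\chi'/(d\sin^{d-1}\theta\cos\theta)$ on the upper band $\tau\le\theta\le2\tau$, and vanishes elsewhere. On this band $z_+=\cos\theta+O(\rho^d)$, by an integration by parts, so $h_L=1+O(\rho^d)$.

\emph{Proof of (c).} We have $h_L(u)=z_+(0)$ and $|L|=\omega_d\int_0^{\pi/2}(x^dx'+y^dy')\tan\theta\,d\theta$. Subtracting the same expressions for the ball and integrating by parts, we obtain
\[
\eta:=1-h_L(u)=\int_0^{2\tau}\frac{x-\sin\theta}{\cos^2\theta}\,d\theta,\qquad
\Delta(L)=\frac{\omega_d}n\int_0^{2\tau}\frac{x^n+y^n-2\sin^n\theta}{\cos^2\theta}\,d\theta.
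\]
The interval $[\tau,2\tau]$ contributes $O(\rho^d)$ and $O(\rho^{2d})$ respectively. On $[0,\tau]$, put $s=\sin\theta/\rho$. Then $x=\rho X(s)$ and $y=\rho Y(s)$, where $(X,Y)=(1,0)$ for $s\le1/2$, and $X+Y=2s$, $X^d-Y^d=1$ for $s\ge1/2$. With $m=X-s$ and $F=X^n+Y^n-2s^n$, we get
\begin{align*}
\eta&=\rho^2\int_0^{(\sin\tau)/\rho}\frac{m(s)\,ds}{(1-\rho^2s^2)^{3/2}}+O(\rho^d),\\
\Delta(L)&=\frac{\omega_d\rho^{n+1}}n\int_0^{(\sin\tau)/\rho}\frac{F(s)\,ds}{(1-\rho^2s^2)^{3/2}}+O(\rho^{2d}).
\end{align*}

If $d=2$, then $m=1/(4s)$ and $F=3/(8s)$ for $s\ge1/2$. Thus $\eta\sim\frac14\rho^2\log(1/\rho)\sim t\eps$ and $\Delta(L)\sim\frac\pi8\rho^4\log(1/\rho)\sim\frac12\pi\rho^2\eta$, as claimed.

If $d\ge3$, then $m$ and $F$ are $O(s^{1-d})$ at infinity, and dominated convergence applies. On $s\ge1/2$ we write $ds=dX-dm$, which gives
\begin{equation}\label{beta}
2\int_0^\infty m\,ds=1+\int_1^\infty\big(X-(X^d-1)^{1/d}\big)\,dX
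=\frac12+\frac1{2d}\int_0^1v^{-2/d}(1-v)^{1/d-1}\,dv=\beta_n.
\end{equation}
The second equality follows from the substitution $v=X^{-d}$ and an integration by parts. In particular $\beta_n>1$, and $\eta\sim\beta_n\rho^2/2=t\eps$. Next, the equations for $X$ and $Y$ give $nF-sF'=n(m-sm')$ for $s\ne1/2$. Integrating, we find $(n+1)\int_0^\infty F=2n\int_0^\infty m$. Hence $\Delta(L)\sim\omega_d\rho^d\eta/p$, as claimed.
\end{proof}

These bodies can be glued together. Let $L_1,\dots,L_k$ be given by Lemma \ref{flat} for pairs $(u_j,t_j)$ whose closed double caps are disjoint, and set
\[
h_L=1+\sum_j(h_{L_j}-1).
\]
The homogeneous extension of $h_L$ is locally convex away from the origin, hence convex. So $h_L$ is the support function of a body $L$, and $D(L)=2$. Surface area measures depend locally on support functions, and $n|L|=\int h_L\,dS_L$. It follows that $L$ satisfies (b), with one atom $t_j^{d/2}a_\eps\delta_{u_j}$ for each $j$, and that
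\begin{equation}\label{glue}
1-h_L(u_j)\sim t_j\eps,\qquad\Delta(L)=\sum_j\Delta(L_j)\sim\frac{a_\eps\eps}p\sum_jt_j^p.
\end{equation}

\subsection{Lower bound for the maximal volume}

Fix $\alpha\in(0,\pi/4)$ and $\tau<\alpha/2$. Glue two flattened balls with $t_1=t_2=1+2\alpha$ in the directions $u_{1,2}=\pm\cos\alpha\,e_1+\sin\alpha\,e_2$. The vector $u_3=-e_2$ lies outside the double caps, so $h_L(u_3)=1$. Since $u_1+u_2+2\sin\alpha\,u_3=0$,
\[
r(L)\le\frac{h_L(u_1)+h_L(u_2)+2\sin\alpha}{2+2\sin\alpha}=1-\frac{1+2\alpha+o(1)}{1+\sin\alpha}\,\eps\le1-\eps
\]
for small $\eps$.

The body $(1-s)L+sB$ has diameter $2$ and inradius $(1-s)r(L)+s$, which equals $1-\eps$ for some $s\in[0,1)$. Its volume is at least $|L|$, by the Brunn--Minkowski inequality. Using \eqref{glue} and then letting $\alpha\to0$, we obtain
\begin{equation}\label{upper}
\omega_n-V_n(1-\eps)\le\Big(\frac2p+o(1)\Big)a_\eps\eps.
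\end{equation}

\subsection{Upper bound for the maximal volume}

We need a weak stability estimate of a classical type, see \cite{GS}. Below, $\|\cdot\|$ is the norm of $L^2(\sigma)$.

\begin{lemma}\label{L2}
If $D(K)\le2$ and $K$ has its Steiner point at the origin, then $\|h_K-1\|^2\le C_n\Delta(K)$.
\end{lemma}

\begin{proof}
Write $h_K=c+g$, where $c\in(0,1]$ is the mean value of $h_K$. The function $g$ contains only spherical harmonics of degree at least $2$, so $\|\nabla g\|^2\ge2n\|g\|^2$. By the Alexandrov--Fenchel inequalities and $|K|\le\omega_n$,
\[
|K|\le\omega_n\Big(\frac{|K|}{\omega_n}\Big)^{2/n}\le V(K,K,B,\dots,B)
=\frac1n\int\Big(h_K^2-\frac{|\nabla h_K|^2}{n-1}\Big)d\sigma
\le\omega_nc^2-\frac{n+1}{n(n-1)}\|g\|^2.
\]
We conclude using $(1-c)^2\le1-c^2$.
\end{proof}

The next lemma says that the losses of volume in distinct directions add up, even if two of these directions are opposite.

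\begin{lemma}\label{add}
Let $\eps\to0$ along a sequence. Let $K=K_\eps$ have its Steiner point at the origin, with $D(K)\le2$ and $\Delta(K)=O(a_\eps\eps)$. Suppose that unit vectors $v_j^\eps$, $1\le j\le k$, converge to pairwise distinct limits $v_j$, and that
\[
h_K(v_j^\eps)\le1-t_j\eps+o(\eps)
\]
for some constants $t_j>0$. Then $\Delta(K)\ge\big(\frac1p\sum_jt_j^p-o(1)\big)a_\eps\eps$.
\end{lemma}

\begin{proof}
By Lemma \ref{L2} and $a_\eps=o(\eps)$, we have $\|h_K-1\|=o(\eps)$. The functions $h_K$ are uniformly Lipschitz, so $h_K\to1$ uniformly.

\emph{Step 1: removing opposite directions.} We use two-point symmetrization, a standard tool in isodiametric problems (see for instance \cite{BoS}). Choose a unit vector $w$ that is orthogonal to no $v_j$ and parallel to no $v_i-v_j$, $i\ne j$. Let $R$ be the reflection in $w^\perp$. Let $\tilde v_j^\eps$ be whichever of $v_j^\eps$ and $Rv_j^\eps$ has negative scalar product with $w$. The limits of the $\tilde v_j^\eps$ are distinct and lie in an open hemisphere, so they span distinct lines. Let
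\[
K^w=\big((K\cup RK)\cap\{x\cdot w\ge0\}\big)\cup\big((K\cap RK)\cap\{x\cdot w\le0\}\big),\qquad K'=\conv K^w.
\]
Two-point symmetrization preserves volume and does not increase the diameter. Thus $|K'|\ge|K|$ and $D(K')\le2$.

Let $x\in K^w$. If $x\cdot w\le0$, then $x\in K\cap RK$, so $x\cdot\tilde v_j^\eps\le h_K(v_j^\eps)$. If $x\cdot w\ge0$, then $x\cdot\tilde v_j^\eps\le|x|\,|w\wedge\tilde v_j^\eps|$. This stays below a constant less than $1$, whereas $h_K(v_j^\eps)\to1$. Hence, for small $\eps$,
\begin{equation}\label{dent}
h_{K'}(\tilde v_j^\eps)\le h_K(v_j^\eps)\le1-t_j\eps+o(\eps).
\end{equation}

Let $l$ be the linear function associated with the Steiner point of $K'$. Lemma \ref{L2} gives $\|h_{K'}-1-l\|=o(\eps)$. Since $h_{K'}\le\max(h_K,h_K\circ R)$, we also have $\|(h_{K'}-1)_+\|=o(\eps)$. Therefore $\|l\|=\sqrt2\,\|l_+\|=o(\eps)$, and
\begin{equation}\label{small}
\|h_{K'}-1\|=o(\eps).
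\end{equation}

\emph{Step 2: Minkowski's inequality.} Fix $\tau$ small, and let $L$ be the glued body associated with the pairs $(\tilde v_j^\eps,t_j)$. We estimate $\Xi=\int(h_{K'}-h_L)\,dS_L$ using property (b).
\begin{itemize}
\item The contribution of $\mu$ is nonpositive, because $\mu$ is even, $L$ has width $2$ on a set carrying $\mu$, and $D(K')\le2$.
\item The atoms contribute at most $o(a_\eps\eps)$, by \eqref{glue} and \eqref{dent}.
\item The contribution of $\nu$ is $O(a_\eps)\,(\|h_{K'}-1\|+a_\eps)=o(a_\eps\eps)$, by \eqref{small}.
\end{itemize}
So $\Xi\le o(a_\eps\eps)$. Minkowski's first inequality reads
\[
n|K'|^{1/n}|L|^{1-1/n}\le\int h_{K'}\,dS_L=n|L|+\Xi.
\]
Hence $|K|\le|K'|\le|L|+o(a_\eps\eps)$, and \eqref{glue} concludes the proof.
\end{proof}

\subsection{Conclusion}

Let $\eps\to0$ along a sequence. Let $K_\eps$ solve \eqref{P} for $r=1-\eps$, with Steiner point at the origin and contact system $(u_i^\eps,\lambda_i^\eps)$. By \eqref{upper}, $\Delta(K_\eps)=O(a_\eps\eps)$. Set $t_i^\eps=(1-h_{K_\eps}(u_i^\eps))/\eps$, so that $\sum_i\lambda_i^\eps t_i^\eps=1$.

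Pass to a subsequence along which the number of vectors is constant, and $u_i^\eps$, $\lambda_i^\eps$ and $(t_i^\eps)_+$ converge, the last in $[0,\infty]$. These last limits are finite: otherwise Lemma \ref{add} with $k=1$ and $t_1$ large would contradict \eqref{upper}.

Group the indices according to the distinct limits $v_1,\dots,v_k$ of the $u_i^\eps$. For the $j$-th group, let $\Lambda_j$ be the sum of the limits of the $\lambda_i^\eps$, and let $t_j$ be the largest limit of the $(t_i^\eps)_+$. Then
\[
\sum\Lambda_j=1,\qquad\sum\Lambda_jv_j=0,\qquad\sum\Lambda_jt_j\ge1.
\]
The first two relations give $\Lambda_j=|\sum_{l\ne j}\Lambda_lv_l|\le1-\Lambda_j$, that is, $\Lambda_j\le1/2$. By Jensen's inequality,
\begin{equation}\label{jensen}
1\le\Big(\sum\Lambda_jt_j\Big)^p\le\sum\Lambda_jt_j^p\le\frac12\sum t_j^p.
\end{equation}
Apply Lemma \ref{add} to the groups with $t_j>0$. It gives $\Delta(K_\eps)\ge(\frac2p-o(1))a_\eps\eps$. Since the initial sequence was arbitrary, this and \eqref{upper} prove \eqref{goal}.

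Lemma \ref{add} and \eqref{upper} also give $\sum t_j^p\le2$, so equality holds throughout \eqref{jensen}. Thus $t_j=1$ whenever $\Lambda_j>0$, and $\Lambda_j=1/2$ whenever $t_j>0$. Exactly two groups have positive weight, each of weight $1/2$, and their directions are opposite. Theorem \ref{th2} is proved.

\section{Proof of Theorem \ref{th3}}\label{sec:3}

Fix a contact system of $K$, and let $\Pi=\{x:x\cdot u_i\le h_i\text{ for all }i\}\supset K$, where $h_i=h_K(u_i)$. For $R>0$, set
\[
M(R)=\max_{c\in\R^n}|\Pi\cap B(c,R)|,\qquad N(R)=|B(0,R)\cap\{|x_n|\le r\}|.
\]
The maximum exists because $\Pi$ is the product of a polytope and a linear subspace. We have $M(r)\le N(r)$ and $|K|\le M(1)$, and $M$ is locally Lipschitz. It is therefore enough to show that $M'\le N'$ almost everywhere on $(r,1)$.

Let $M$ be differentiable at $R\in(r,1)$, and translate so that the maximum is attained at $c=0$. Let $\Sigma=\Pi\cap\partial B(0,R)$. Spheres meet $\partial\Pi$ in sets of zero area, so $(c,R)\mapsto|\Pi\cap B(c,R)|$ is of class $C^1$. Differentiating in $c$ and in $R$ gives
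\[
\int_\Sigma x\,d\mathcal H^{n-1}=0,\qquad M'(R)=\mathcal H^{n-1}(\Sigma).
\]
By \eqref{contact}, there is an index $i$ with $h_i\le r$. Let $Z=\partial B(0,R)\cap\{|x\cdot u_i|\le r\}$. The set $\Sigma$ lies in $\{x\cdot u_i\le r\}$. Within this half-space, the function $r+x\cdot u_i$ is nonnegative on $Z$ and negative on the rest of the sphere. Hence
\[
rM'(R)=\int_\Sigma(r+x\cdot u_i)\,d\mathcal H^{n-1}\le\int_Z(r+x\cdot u_i)\,d\mathcal H^{n-1}=rN'(R).
\]
This proves $|K|\le N(1)=|K_S(r)|$.

If $|K|=|K_S(r)|$, the last inequality is an equality for some $R\in(r,1)$, and then $Z\subset\Pi$. So $h_j\ge\max_Zx\cdot u_j\ge r$ for all $j$, and the second inequality is strict unless $u_j=\pm u_i$. Since $\sum\lambda_jh_j=r$, all the $u_j$ equal $\pm u_i$. Thus $K$ lies in a slab of width $2r$, and Lemma \ref{slab} shows that it is a slice.

\end{document}
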